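\documentclass[english]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bM}{\mathbf M}
\newcommand{\bF}{\mathbf F}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bb}{\mathbf b}
\newcommand{\Ts}{T_{\rm stop}}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ #1.\ }

\begin{document}
\title{Least Cost and Stopping Time for Sterile Insect Techniques with Unknown Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the elimination of a mosquito population by periodic releases of sterile males, in a stochastic sex-structured model. The size $K$ of the population, its vital rates and its law of density dependence are unknown, and only trap counts are observed. We show that this ignorance costs nothing to leading order in $K$. For any release period and any analytic density dependence, one strategy comes arbitrarily close to the least number of sterile males needed by a fully informed planner, and ends within a time equivalent to the shortest possible. It also decides when to stop, and the probability that a wild insect is then alive is below a prescribed level for every $K$. We enclose the least number between two explicit integrals, which differ by less than $6\%$ for published \textit{Aedes} parameters. Finally, we give an elementary feedback, which keeps the number of emergences per female at half of its initial value. It attains the upper integral up to a factor that tends to $1$ with the release period, uniformly over all laws of density dependence.
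\end{abstract}

\tableofcontents

\section{Introduction}

The Sterile Insect Technique (SIT) suppresses a pest or a disease vector by flooding it with males whose matings leave no offspring \cite{Knipling}. Those who run a campaign must decide how many insects to rear, when to release them, and when to stop. They have trap counts at their disposal. They rarely know the size of the wild population, the competitiveness of the sterile males, or how strongly reproduction will recover once the population is depleted.

Bliman, Cardona-Salgado, Dumont and Vasilieva \cite{BCDV} designed open-loop, closed-loop and mixed periodic strategies for a sex-structured model with known parameters. They compared the numbers released by simulation, which does not tell how far these numbers are from the minimum. They also pointed out two unresolved matters, the choice of a stopping time and the effect of errors in the model and in the measurements.

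Later work has treated these questions separately.
\begin{itemize}
\item \emph{Cost.} Almeida, Duprez, Privat and Vauchelet \cite{ADPV} characterized the optimal releases when the wild population is reduced to one differential equation with known coefficients. For the model of \cite{BCDV}, optimal programs were computed numerically in \cite{BCDV2}. See also \cite{GS,SBD} for models with an Allee effect.
\item \emph{Uncertainty.} Stabilizing feedback laws and observers are built in \cite{Agbo,AAC}, and the laws of \cite{Bliman} tolerate parameters lying between known bounds. Controllers obtained by reinforcement learning \cite{ACHL} and by model-free control \cite{JAF} have been tested by simulation. To our knowledge, none of these laws comes with a proved comparison to the least possible cost.
\item \emph{Stopping.} Extinction is a random event, studied by simulation in \cite{Pagendam}. Criteria based on a stretch of empty traps are classical in surveillance \cite{BH,MC}.
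\end{itemize}

In this paper we answer the three questions together. We use the individual-based version of the model of \cite{BCDV}, with an even primary sex ratio and a general density dependence. Let $K$ be the equilibrium size of the population, $\mu_F$ the female mortality, and $V_\tau K$ the least number of sterile males that eliminates the deterministic model with one release every $\tau$ days. Even a planner who knows everything needs about $V_\tau K$ sterile males and a time $(\ln K)/\mu_F$ (Theorem \ref{thlow}). Our main result, Theorem \ref{thopt}, is that both bounds are attained simultaneously from trap counts, with a guaranteed stopping decision. We also estimate the minimum explicitly (Theorem \ref{thLU}), and approach it by a simple rule that identifies no parameter (Theorems \ref{thcost} and \ref{thrule}).

Several ingredients are borrowed. Keeping the sterile males proportional to the measured wild population is the principle of the feedback in \cite{BCDV}. Raising a gain until it suffices comes from adaptive control \cite{WB}. The comparison of a large population with differential equations follows Kurtz \cite{Kurtz}. The case of equal mortalities in Theorem \ref{thLU} is one-dimensional, and is close to the singular arc of \cite{ADPV}.

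Section \ref{semodel} presents the models, and Section \ref{seleast} the bounds that hold for every strategy. Section \ref{sestop} is devoted to the stopping rule. The simple feedback is studied in Section \ref{sefb}, and the optimal strategy in Section \ref{seopt}. Section \ref{senum} evaluates the bounds for \textit{Aedes}, and Section \ref{seconc} concludes.

\paragraph{Notations}
The letters $C,c$ denote positive constants, independent of $K$, that may change from line to line. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $K\to\infty$.

\section{A sex-structured model with unknown density dependence}
\label{semodel}

\subsection{Deterministic model}

Let $M,F,S$ be the numbers of wild males, wild females and sterile males, divided by $K$, and let $N=M+F$. We consider
\begin{gather}
\dot M=\tfrac12 b-\mu_MM,\qquad \dot F=\tfrac12 b-\mu_FF,\label{lin}\\
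b=h(N)\,\frac{FM}{M+\gamma S}.\label{birth}
\end{gather}
Here $b$ is the rate of emergence of adults, and $\gamma\in(0,1]$ is the competitiveness of the sterile males. The releases form a nonnegative measure $\Lambda$, and $S(t)=\int_{s\le t}e^{-\mu_S(t-s)}d\Lambda(s)$. The number released up to time $t$ is therefore $S(t)+\mu_S\int_0^tS$. As in \cite{BCDV}, we assume $0<\mu_F\le\mu_M\le\mu_S$.

The fecundity $h$ is any positive, nonincreasing $C^1$ function on $[0,\infty)$ with $h(1)=2\mu_F$ and $h'(1)<0$. The model of \cite{BCDV} with $r=1/2$ corresponds to $h(n)=\rho\,\mathcal N_F^{-n}$, where $\mathcal N_F=\rho/(2\mu_F)$, and to $K=\beta^{-1}\ln\mathcal N_F$. For a release period $\tau>0$, we put
\[
\rho=h(0),\quad \kappa=\frac{\mu_M}{\mu_F},\quad \bar\mu=\frac{\mu_M+\mu_F}2,\quad \sigma=\mu_S\tau,\quad I_n=[n\tau,(n+1)\tau).
\]
Trajectories start from the equilibrium $E^*=(M^*,F^*)=(1,\kappa)/(1+\kappa)$, where $b=b^*:=2\mu_FF^*$. For any $b\ge0$, \eqref{lin} implies that $M\le F$, and that $Me^{\mu_Mt}$ and $Fe^{\mu_Ft}$ are nondecreasing.

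We denote by $V$ the infimum of the total mass of $\Lambda$ over the schedules for which $N(t)\to0$. We denote by $V_\tau\ge V$ the same infimum for releases at the dates $\tau,2\tau,\dots$

To account for modeling errors, we call \emph{$\eps$-trajectory} a solution of \eqref{lin} in which $b$ lies between $e^{-\eps}$ and $e^{\eps}$ times the right-hand side of \eqref{birth}.

\begin{lem}
\label{lereach}
{\rm(a)} Let $\alpha>1$ and $e^\eps h(\alpha)<2\mu_F$. Every $\eps$-trajectory satisfies
\[
N\le\alpha,\qquad F\le\alpha F^*,\qquad \frac{M}{\alpha M^*}\ge\Big(\frac{F}{\alpha F^*}\Big)^{\kappa}.
\]
For $\eps=0$ these inequalities hold with $\alpha=1$.

{\rm(b)} For $S=0$, the Jacobian matrix at $E^*$ is Hurwitz. If, as $t\to+\infty$ or as $t\to-\infty$, a solution of \eqref{lin}--\eqref{birth} stays in a compact subset of $\{0<M\le F\}$ and $S\to0$, then it tends to $E^*$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lereach}]
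(a) The difference $w=F-M$ obeys $\dot w=\frac12(\mu_M-\mu_F)N-\bar\mu w$. Hence $w\le\alpha w(0)$ and $F\le\alpha F^*$ as long as $N\le\alpha$. At a first time where $N=\alpha$, we would have $M\ge\alpha M^*$, so that $\mu_MM\ge\mu_FF$. The upper bound $(e^\eps h(N)-\mu_F)F-\mu_MM$ for $\dot N$ would be negative near that time, which is impossible.

Now let $m=M/(\alpha M^*)$ and $f=F/(\alpha F^*)\le1$. The function $m-f^\kappa$ is initially nonnegative, and remains so because
\[
\frac d{dt}(m-f^\kappa)=\frac{\mu_Mb}{\alpha b^*}(1-f^{\kappa-1})-\mu_M(m-f^\kappa).
\]
For $\eps=0$, let $\alpha\downarrow1$.

(b) Let $S=0$. The trace at $E^*$ is $h'(1)F^*-\mu_M<0$, and the determinant is $-\bar\mu h'(1)F^*>0$. In $\{0<M\le F\}$ we have $\dot F\ge0$ for $F\le1/2$ and $\dot F\le0$ for $F\ge1$. With the equation for $M$, this confines each forward orbit to a compact subset. The vector field divided by $F$ has divergence $h'(N)-\mu_M/F<0$. As in \cite{BCDV}, the theorems of Dulac and Poincar\'e--Bendixson show that $E^*$ attracts every orbit. Being stable, it attracts compact sets uniformly. The last assertion follows by comparing the solution on $[t-T,t]$, for a large fixed $T$, with the uncontrolled one.
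\end{proof}

\subsection{Stochastic model and available data}

In the individual-based model, the numbers $\bM,\bF$ of wild males and females are integers, initially $\lceil KM^*\rceil$ and $\lceil KF^*\rceil$, and $\bN=\bM+\bF$. The sterile stock $\bS$ remains a continuous variable decaying at rate $\mu_S$. Adults emerge at rate
\[
\bb=h(\bN/K)\,\frac{\bF\bM}{\bM+\gamma\bS}\qquad(\bb=0\text{ if }\bM=0),
\]
and each is male with probability $1/2$. Individuals die at rates $\mu_M$ and $\mu_F$. These rates include the rates $\theta_M,\theta_F>0$ of capture in traps. Each emergence is also recorded with a probability $q>0$. There are thus three \emph{counts}, with rates $\theta_M\bM$, $\theta_F\bF$ and $q\bb$.

A \emph{strategy} is any non-anticipating choice of the releases. It is \emph{trap-based} if it uses only the counts, the mortality $\mu_S$ of the reared insects, and three positive numbers such that
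\begin{equation}
\label{prior}
\mu_0\le\min\{\mu_M-\theta_M,\ \mu_F-\theta_F\},\qquad \theta_0\le\min\{\theta_M,\theta_F\},\qquad \rho_0\ge\rho/\gamma.
\end{equation}
These bounds may be arbitrarily crude, since they will affect neither the cost nor the duration to leading order. The quantities $K,h,\gamma,\mu_M,\mu_F,\theta_M,\theta_F,q$ are unknown. Our strategies release nothing during $I_0$. The three counts of that period, replaced by $1$ if they vanish, are the \emph{baseline} counts. We denote by $X$ the baseline count of males.

We call \emph{smoothed path} the solution $(M,F)$ of \eqref{lin} with $b=\bb/K$, and we set $S=\bS/K$. The next lemma is proved in the Appendix.

\begin{lem}
\label{lefluct}
Let either $\zeta>0$ be fixed and $T_K=e^{o(K)}$, or $\zeta=K^{-1/3}$ and $T_K=\ln^2K$. Under any strategy, the following holds w.h.p.\ up to the earlier of $T_K$ and the first time where $\bN>2K$:
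\[
|\bM/K-M|+|\bF/K-F|\le\zeta,
\]
and each count, taken since the start of the current period, is within $\zeta K$ of the integral of its rate.
\end{lem}

Consequently, as long as $\zeta/M$ is small, the smoothed path is an $\eps$-trajectory with $\eps=O(\zeta/\min M)$. Lemma \ref{lereach}(a), with $\alpha=3/2$, then shows that $\bN$ does not exceed $2K$. Gronwall's lemma on $I_0$ shows that w.h.p.\ the baseline counts, divided by $K$, are within $O(K^{-1/3})$ of
\begin{equation}
\label{base}
x_0:=\theta_M\tau M^*,\qquad \theta_F\tau F^*,\qquad q\tau b^*.
\end{equation}

\section{Elimination with the least number of sterile insects}
\label{seleast}

\subsection{Explicit bounds}

Choose $n_*\in(0,1]$ such that $nh(n)$ is nondecreasing on $[0,n_*]$, and set
\[
Q=\kappa\,n_*^{1-\kappa},\qquad \chi=\frac{1+Q}{2\sqrt Q},\qquad h_\chi(z)=\min_{z\le n\le\chi z}\frac{nh(n)}z,\qquad Z^*=\frac{2\sqrt\kappa}{1+\kappa}.
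\]
Let $v(R)=(\sqrt R+\sqrt{R-1})^2$ for $R>1$, and $v(R)=0$ otherwise.

\begin{thm}[Bounds on the least number of sterile males]
\label{thLU}
We have $L\le V\le U$, where
\[
L=\frac{\mu_S}{2\gamma\bar\mu}\int_0^{Z^*}v\Big(\frac{h_\chi(z)}{2\bar\mu}\Big)dz,\qquad
U=\frac{\mu_S}{\gamma\mu_M}\int_0^1\Big(\frac{h(n)}{\mu_F}-1\Big)dn.
\]
If $\mu_M=\mu_F$, then $V=L$. If $\bar h:=\int_0^1h>2\bar\mu$, then
\begin{equation}
\label{ratio}
\frac UL\le\chi\,\frac{(1+\kappa)^2}{4\kappa}\,\frac{\bar h-\mu_F}{\bar h-2\bar\mu}.
\end{equation}
\end{thm}

The cost of elimination is thus governed by the area under the fecundity curve. For fixed $n_*$, the first two factors in \eqref{ratio} are $1+O((\kappa-1)^2)$. The third is close to $1$ for a prolific species.

\begin{proof}[Proof of Theorem \ref{thLU}]
For $R>1$ we have $1+v=2\sqrt{Rv}$ and $v+1/v=4R-2$. Hence
\begin{equation}
\label{amgm}
R/\xi-1\ge v(R)(1-\xi)\qquad(\xi>0),
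\end{equation}
with equality at $\xi^*(R)=1/(1+\sqrt{1-1/R})$.

\step1 Solve \eqref{lin} with $b=\mu_FF$. Then $\dot F=-\mu_FF/2$ and $\dot N=-\mu_MM$. Equation \eqref{birth} holds with $\gamma S=(h(N)/\mu_F-1)M$. Since $h(N)$ and $Me^{\mu_St}$ are nondecreasing, so is $Se^{\mu_St}$, and $S$ comes from nonnegative releases. The change of variable $n=N(t)$ gives $\mu_S\int_0^\infty S=U$.

\step2 Consider any schedule that achieves elimination, and let $Z=2\sqrt{MF}\le N$. We claim that
\begin{equation}
\label{claim}
Nh(N)\ge Z\,h_\chi(Z).
\end{equation}
If $N\le n_*$, then $Nh(N)\ge Zh(Z)$, which suffices. Let $N>n_*$, and put $m=M/M^*$, $f=F/F^*$. If $F/M>\kappa$, then $m<f$, so $f\ge N>n_*$. Lemma \ref{lereach} then gives $F/M\le\kappa f^{1-\kappa}\le Q$. Thus $1\le F/M\le Q$ whenever $N>n_*$. This means $Z\le N\le\chi Z$, and \eqref{claim} follows.

Put $\xi=Nb/(\bar\mu Z^2)$ and $R=h_\chi(Z)/(2\bar\mu)$. From \eqref{lin} we get $\dot Z=-\bar\mu Z(1-\xi)$. From \eqref{birth} and \eqref{claim},
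\[
M+\gamma S=\frac{h(N)Z^2}{4b}=\frac{Nh(N)}{4\bar\mu\xi}\ge\frac Z2\,\frac R\xi.
\]
Since $M\le Z/2$, \eqref{amgm} yields $\gamma S\ge-v(R)\dot Z/(2\bar\mu)$. This is also true when $R\le1$, as then $v(R)=0$. Integrating from $Z=Z^*$ to $Z=0$ gives $\mu_S\int_0^\infty S\ge L$.

\step3 Let $\mu_M=\mu_F$. Then $M=F$, $Z=N$ and $\chi=1$. For $0<\eta<1$, choose $\xi=\min\{\xi^*(R),1-\eta\}$, that is, $\gamma S=(R/\xi-1)M$. The population decreases to $0$ and $R/\xi$ is nondecreasing in time, so the releases are nonnegative. Their total is
\[
\frac{\mu_S}{2\gamma\bar\mu}\int_0^1\frac{R/\xi-1}{1-\xi}\,dn.
\]
The integrand equals $v(R)$, except where $\xi^*(R)>1-\eta$. There $R-1=O(\eta^2)$, and both are $1+O(\eta)$. Letting $\eta\to0$ gives $V=L$.

\step4 We have $v(R)\ge4(R-1)$, $h_\chi(z)\ge h(\chi z)$ and $Z^*\ge1/\chi$. Hence $L\ge\mu_S(\bar h-2\bar\mu)/(\gamma\chi\bar\mu^2)$, which is \eqref{ratio}.
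\end{proof}

\subsection{Lower bounds in the stochastic model}

A planner might hope to save insects by waiting for a favorable fluctuation. The next result excludes this on all subexponential time scales. Some restriction on time is necessary, since a finite population eventually dies out by itself.

\begin{thm}[Bounds valid for every strategy]
\label{thlow}
Let $\eta>0$ and $T_K=e^{o(K)}$. Consider any strategy, possibly using all the parameters and the whole past of the population.
\begin{itemize}
\item The probability of reaching $\bN=0$ by time $T_K$ with at most $(V-\eta)K$ sterile males tends to $0$. For releases at multiples of $\tau$, the same holds with $V_\tau$ in place of $V$.
\item The probability that $\bN=0$ at time $(\ln K-x)/\mu_F\ge0$ is at most $\exp(-F^*e^x)$.
\end{itemize}
\end{thm}

We first observe that a small population is cheap to finish off.

\begin{lem}
\label{letail}
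Let $(M,F)$ solve \eqref{lin} with $0\le b\le2\rho FM/(M+\gamma S)$, and let $N(t_0)\le\nu$. Suppose that at least $ue^{-\mu_0i\tau/2}$ is released at each date $t_0+i\tau$, $i\ge0$, where $u=e^\sigma\rho\nu/(\gamma\mu_F)$. Then $N(t)\le\nu e^{-\mu_0(t-t_0)/2}$ for $t\ge t_0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{letail}]
Call $\bar N$ the claimed bound. Then $\gamma S\ge\rho\bar N/\mu_F$, so that $\dot N\le\mu_FN^2/(2\bar N)-\mu_FN$. Since $\mu_0<\mu_F$, $\bar N$ is a supersolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlow}]
We treat $V_\tau$. The proof for $V$ is identical.

\step1 We claim that, for small $\eps$, no $\eps$-trajectory reaches $M\le\eps$ with a total release of at most $V_\tau-\eta$. Suppose that such trajectories exist for a sequence $\eps_k\to0$. By Lemma \ref{lereach}(a), their final values of $N$ tend to $0$.

Fix a small $\nu>0$. On each trajectory, move the origin of time to the first multiple of $\tau$ at which $N\le\nu$, and extend the trajectory to the past by $E^*$. On $(-\infty,0]$ we have $N\ge\nu e^{-\sigma}$. By Lemma \ref{lereach}(a), the trajectories then lie in a fixed compact subset of $\{0<M\le F\}$. Along a subsequence they converge locally uniformly, the release measures converge vaguely, and the stocks converge boundedly almost everywhere. The limit solves \eqref{lin}--\eqref{birth} on $(-\infty,0]$ and has $N(0)\le\nu$. Its releases are carried by $\tau\mathbb Z$ and have mass at most $V_\tau-\eta$. In particular $S\to0$ as $t\to-\infty$, and $(M,F)\to E^*$ by Lemma \ref{lereach}(b).

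The Jacobian matrix at $E^*$ is Hurwitz. Hence, for a suitable quadratic norm and as long as $S$ is small, a small ball around $E^*$ is forward invariant, and the distance between two solutions in this ball with the same $S$ does not increase. Start from $E^*$ at time $-n\tau$, release $S(-n\tau)$, and then follow the limiting releases. This costs at most $V_\tau-\eta$ and reproduces $S$. As $n\to\infty$, the resulting solution converges to the limiting one at any fixed, sufficiently negative time, hence also at time $0$. For large $n$ it therefore has $N(0)\le2\nu$. Lemma \ref{letail} completes the elimination at a cost $C\nu$. For $C\nu<\eta$, this contradicts the definition of $V_\tau$.

\step2 Fix such an $\eps$, and apply Lemma \ref{lefluct} with $\zeta$ small compared to $\eps^2$. W.h.p., until the earlier of $T_K$ and the time where $M$ reaches $\eps$, the smoothed path is an $\eps$-trajectory and $\bM>0$. The first assertion follows from Step 1.

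\step3 The initial females have independent exponential lifetimes, whatever the strategy. They are all dead at time $t$ with probability at most $(1-e^{-\mu_Ft})^{KF^*}$. This gives the second assertion.
\end{proof}

\section{Stopping the releases}
\label{sestop}

Empty traps show that the population is small, but a small population may persist unnoticed for a long time. A fixed stock of sterile males removes this possibility. A population that is large enough to reproduce in its presence is also large enough to be caught.

Fix $\delta\in(0,1)$. The \emph{stopping rule} is activated at some release date, from which the stock is kept above $\rho_0/(2\theta_0)$. A \emph{test} is opened at the end of each period in which no wild adult was caught, unless a test is already running. The $j$-th test fails as soon as a wild adult is caught. If it lasts for a time
\begin{equation}
\label{wait}
W_j=\frac1{\mu_0}\ln\Big(1+\frac{2\mu_0\,j(j+1)}{\theta_0\,\delta}\Big),
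\end{equation}
the campaign ends, and this instant is called $\Ts$. In the proofs we let the releases go on after $\Ts$, which changes nothing before it.

\begin{thm}[Validity of the stopping rule]
\label{thstop}
For every $K$, and every strategy that maintains $\bS\ge\rho_0/(2\theta_0)$ once the rule is activated, $\Ts$ is almost surely finite and
\[
\mathbb P\big(\bN(\Ts)>0\big)\le\delta.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thstop}]
\step1 Condition on the past at the opening of a test, taken as time $0$. Let $Y(t)=\bN(t)$ if no adult has been caught in $(0,t]$, and $Y(t)=0$ otherwise. All moments of $Y$ are finite, since $\bb\le\rho\bN$. The process $Y$ increases by $1$ at a rate at most $\rho Y^2/(4\gamma\bS)\le\theta_0Y^2/2$. It decreases by $1$ through natural deaths at a rate at least $\mu_0Y$. It drops to $0$ through a capture at a rate at least $\theta_0Y$. Hence $u=\mathbb EY$ satisfies
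\[
\dot u\le-\mu_0u-\tfrac12\theta_0\,\mathbb EY^2\le-\mu_0u-\tfrac12\theta_0u^2.
\]
Integrating the inequality for $1/u$, we obtain, whatever the initial state,
\begin{equation}
\label{silent}
\mathbb P\big(Y(t)\ge1\big)\le u(t)\le\frac{2\mu_0}{\theta_0(e^{\mu_0t}-1)}.
\end{equation}
For $t=W_j$ the right-hand side is $\delta/(j(j+1))$. These numbers add up to $\delta$.

\step2 The drift of $\bF$ is at most $(\frac12h(\bF/K)-\mu_F)\bF\le CK-c\bF$, and that of $\bM$ is at most $\frac12\rho\bF-\mu_M\bM$. So $\mathbb E\bN(t)$ is bounded, and $\liminf_n\bN(n\tau)<\infty$ almost surely by Fatou's lemma. From a bounded state, the probability of extinction within one period has a positive lower bound independent of the releases. By L\'evy's zero-one law, extinction is almost sure. Some test then succeeds.
\end{proof}

\begin{rem}
Estimate \eqref{silent} is sharp up to a constant factor. Take $\lceil\mu_0/\theta_0\rceil$ females, with natural mortality $\mu_0$ and capture rate $\theta_0$, and no males. Let $e^{-\mu_0t}=x\theta_0/\mu_0$ with $0<x\le1$. As $\theta_0\to0$, the left-hand side of \eqref{silent} tends to $e^{-1}(1-e^{-x})$, and the right-hand side to $2x$. For small $\delta$, a test that is valid from all initial states can therefore be shorter than $W_1$ by at most $O(1/\mu_0)$.
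\end{rem}

At the end of both strategies below, the stock just after each release is at least
\begin{equation}
\label{floor}
H=\max\Big\{\frac{e^\sigma\rho_0}{2\theta_0},\ \frac X{\ln^2(1+X)}\Big\}.
\end{equation}
The first term makes Theorem \ref{thstop} applicable. The second costs only $O(K/\ln K)$ over $O(\ln K)$ periods, and it makes the final decline as fast as possible.

\begin{lem}
\label{leend}
Let $t_K=O(\ln\ln K)$ be deterministic. Suppose that w.h.p.\ $\bN(t_K)\le K/\ln^4K$, the stopping rule is active by time $t_K$, and $\bS\ge cK/\ln^2K$ from then on. Then w.h.p.\ $\bN\le K/\ln^3K$ for all $t\ge t_K$, and
\begin{equation}
\label{time}
\Ts\le\frac{\ln K}{\mu_F}+C\ln\ln K.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{leend}]
As long as $\bN\le K/\ln^3K$ and $\bS\ge cK/\ln^2K$, we have $\bb\le C\bN/\ln K$. Thus $\bN(t)e^{(\mu_F-C/\ln K)(t-t_K)}$, stopped when one of these conditions fails, is a supermartingale. On the event $\bN(t_K)\le K/\ln^4K$, it reaches $K/\ln^3K$ with probability at most $1/\ln K$. By Markov's inequality, the population is w.h.p.\ extinct at time $t_K+(\ln K)/\mu_F$. A successful test has been opened at most $2\tau$ later. Its rank is $j=O(\ln K)$, so $W_j=O(\ln\ln K)$.
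\end{proof}

\section{Elimination by a self-tuning feedback}
\label{sefb}

\subsection{Principle of the method}

The schedule of cost $U$ in Theorem \ref{thLU} is characterized by $b/F=\mu_F$, whereas $b/F=2\mu_F$ at equilibrium. It halves the number of emergences per female. Whether this is achieved can be read from the counts, without knowing any parameter.

Let $m_n,f_n,y_n$ be the mean values over $I_n$ of $M/M^*$, $F/F^*$, $b/b^*$. Let $\tilde m_n,\tilde f_n,\tilde y_n$ be their measured values. In the field, these \emph{indices} are the counts of period $n$ divided by the baseline counts. They are called \emph{$\eps$-accurate} if each is within a factor $e^{\pm\eps}$ of the true value. Put
\[
a_n=\frac{2y_n}{f_n}=\frac{\int_{I_n}b}{\mu_F\int_{I_n}F},\qquad \tilde a_n=\frac{2\tilde y_n}{\tilde f_n}.
\]
Starting from a gain $G_1>0$, the rule is, for $n\ge1$,
\begin{equation}
\label{rule}
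S_n^\star=G_n\big(\tilde m_{n-1}+\sigma\tilde f_{n-1}\big),\qquad G_{n+1}=G_n\max\{1,\tilde a_n\}.
\end{equation}
At time $n\tau$ the stock is brought up to $S_n^\star$, if it is below that level.

\subsection{Stabilization and cost}

The next two results also hold on any initial interval of time on which their hypotheses are met. The first concerns elimination. It allows any period, an arbitrary time-dependent fecundity bounded by $2\rho$, and late reports.

\begin{prop}
\label{prrob}
Let $e^{2\eps}<2$, and let $(M,F)$ solve \eqref{lin} with $0\le b\le2\rho FM/(M+\gamma S)$. Apply \eqref{rule} with $\eps$-accurate indices. These may be reported $\ell$ periods late, those of $I_0$ being used in the meantime, and additional releases are allowed. Then, for some $\lambda>0$,
\[
G_n\le C,\qquad N(t)\le Ce^{-\lambda t},\qquad S_n^\star\le Ce^{-\lambda n\tau}.
\]
The constants depend only on the parameters, on $\eps$ and $\ell$, and on positive upper and lower bounds for $G_1$.
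\end{prop}

\begin{proof}[Proof of Proposition \ref{prrob}]
Since $|\dot F|\le\rho F$, the values of $F$ over $\ell+2$ consecutive periods are comparable. On $I_n$, $n\ge1$, we therefore have $S\ge e^{-\sigma}S_n^\star\ge cG_nF\ge cG_nM$. Hence $\tilde a_n\le C/G_n$, and in any case $\tilde a_n\le4\rho/\mu_F$. Once the gain exceeds $C$, it is raised at most $\ell$ more times. It is thus bounded.

Choose $\omega>1$ with $\omega e^{2\eps}<2$. As the gain is bounded, so is the number of periods with $\tilde a_n>\omega$. In every other period $a_n\le\omega e^{2\eps}$, and
\[
F((n+1)\tau)-F(n\tau)=-\Big(1-\frac{a_n}2\Big)\mu_F\int_{I_n}F\le-cF(n\tau).
\]
So $F$ decays exponentially, and with it $N\le2F$ and $S_n^\star$.
\end{proof}

\begin{thm}[Cost of the self-tuning feedback]
\label{thcost}
There exist $\eps_0,C>0$, depending only on $\kappa$, with the following property. Let $\sigma+\eps\le\eps_0$ and $\gamma G_1\le M^*$, and let $\alpha>1$ satisfy $e^\eps h(\alpha)<2\mu_F$. Along any $\eps$-trajectory driven by \eqref{rule} with $\eps$-accurate indices,
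\[
\mu_S\int_0^{J\tau}S\le\alpha\big(1+C(\sigma+\eps)\big)\,U\qquad\text{for all }J\ge1.
\]
In particular, $L\le V_\tau\le(1+C\sigma)U$.
\end{thm}

The constants do not depend on the size or on the steepness of $h$, nor on how much too small the initial gain is.

\begin{proof}[Proof of Theorem \ref{thcost}]
In this proof all constants depend only on $\kappa$. Put $\Delta=\sigma+\eps$, $\varphi=b/F$, $k_0=0$, $k_n=\gamma G_n/M^*$ and $g_n=1+k_n$. Note that $g_1\le2$. Write $N_n=N(n\tau)$ and $F_n=F(n\tau)$.

\step1 We show that, for small $\eps_0$,
\begin{equation}
\label{boot}
|\dot M|\le C\mu_SM,\qquad |\dot F|\le C\mu_SF,\qquad \gamma S=e^{O(\Delta)}k_nM\ \text{ on }I_n.
\end{equation}
Let $D=(1+\gamma S/M)/g_n$ on $I_n$. Then $D=1$ on $I_0$. Suppose that $|\ln D|\le1/2$ on $[0,t_0)$. For $\eps\le1/10$, we have on that interval
\[
\frac{h(N)}{2g_n}\le\varphi\le\frac{2h(N)}{g_n}.
\]

If $h(N)>4\mu_Mg_n$, then $\varphi>2\mu_M$, so $N$ increases and $h(N)$ cannot increase. Since $g_n$ is nondecreasing, the inequality $h(N)\le4\mu_Mg_n$ persists from $t=0$. Hence $\varphi\le8\mu_M$ and $g_{n+1}\le16\kappa g_n$.

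If $h(N)<\mu_Fg_n/2$, then $\varphi<\mu_F$ and $N$ decreases. So any lower bound for $h(N)$ that does not exceed $\mu_Fg_n/2$ persists until the end of $I_n$. Suppose $g_{n+1}>g_n$. Then $h(N)\ge\mu_Fg_n/4$ at some time of $I_n$. For $n=0$ this holds at $t=0$, and for $n\ge1$ it follows from $a_n>1/2$. Therefore $h(N_{n+1})\ge\mu_Fg_{n+1}/(64\kappa)$. By induction, $h(N)\ge\mu_Fg_n/(64\kappa)$ on every $I_n$, and $\varphi\ge\mu_F/(128\kappa)$.

The ratio $x=M/F$ starts from $1/\kappa$ and obeys $\dot x=\frac12\varphi(1-x)-(\mu_M-\mu_F)x$. It thus stays above $1/(512\kappa^2)$. With $\varphi\le8\mu_M$, this gives the first two bounds in \eqref{boot} up to $t_0$.

The numbers $s_n=m_n+\sigma f_n$ satisfy $s_n\ge e^{-\sigma}s_{n-1}$. An induction then gives
\[
e^{-\eps-\sigma}G_ns_{n-1}\le S\le e^{\eps}G_ns_{n-1}\qquad\text{on }I_n,\ n\ge1.
\]
By the bounds just obtained, $M^*s_{n-1}=e^{O(\sigma)}M(t)$ for $t\in I_n$, $t\le t_0$. This is the third bound in \eqref{boot}, and it yields $|\ln D|\le C\Delta\le1/4$ on the closed interval $[0,t_0]$. As $D$ is right-continuous, the assumption extends beyond $t_0$. Hence \eqref{boot} holds at all times.

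\step2 We bound $A=\sum_{n<J}N_{n+1}(k_{n+1}-k_n)$ by an area. Suppose $k_{n+1}>k_n$. If $n\ge1$, then \eqref{boot} gives
\[
g_{n+1}\le\tilde a_ng_n\le e^{C\Delta}\sup_{I_n}h(N)/\mu_F.
\]
The resulting bound on $g_{n+1}$ also holds for $n=0$, because $g_1\le2=h(1)/\mu_F$. Let $\nu_n=\alpha^{-1}\inf_{I_n}N$. Then $\nu_n\le1$ by Lemma \ref{lereach}, and $N_{n+1}\le\alpha e^{C\sigma}\nu_n$. Since $h$ is nonincreasing and $h\ge2\mu_F$ on $[0,1]$,
\[
k_{n+1}\le(1+C\Delta)\big(h(\nu_n)/\mu_F-1\big).
\]
The rectangles $[0,\nu_n]\times(k_n,k_{n+1}]$ are thus disjoint and lie under the graph of $(1+C\Delta)(h/\mu_F-1)$. It follows that
\begin{equation}
\label{area}
A\le\alpha(1+C\Delta)\int_0^1\Big(\frac h{\mu_F}-1\Big).
\end{equation}

\step3 Let $B_n$, $d^M_n$, $d^F_n$ be the integrals over $I_n$ of $b$, $\mu_MM$, $\mu_FF$. All sums below run over $0\le n<J$. The rule gives $k_nB_n\le e^{2\eps}k_{n+1}d^F_n$, and $d^F_n\le C\sigma N_{n+1}$. Hence
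\begin{equation}
\label{births}
\sum k_nB_n\le e^{2\eps}\sum k_nd^F_n+C\sigma A.
\end{equation}
Summation by parts shows that $\sum k_n(N_n-N_{n+1})$ and $\sum k_n(F_n-F_{n+1})$ are at most $A$. From $d^F_n=F_n-F_{n+1}+B_n/2$ and \eqref{births}, we get $\sum k_nd_n^F\le CA$. From $d^M_n=N_n-N_{n+1}+B_n-d^F_n$, we then get
\[
\sum k_nd^M_n\le A+(e^{2\eps}-1)\sum k_nd^F_n+C\sigma A\le(1+C\Delta)A.
\]
By \eqref{boot}, $\gamma\mu_M\int_0^{J\tau}S\le e^{C\Delta}\sum k_nd^M_n$. Together with \eqref{area}, this proves the estimate. For the bound on $V_\tau$, take $\eps=0$, let $\alpha\downarrow1$, and use Proposition \ref{prrob}.
\end{proof}

\subsection{Implementation with trap counts}

In the stochastic model we apply \eqref{rule} to $\bS$, with $G_1=X$ and with the indices computed from the counts. The stock is brought up to $\max\{S_n^\star,H\}$. The gain is left unchanged after a period in which fewer than $X^{3/4}$ females were caught. The stopping rule is active from time $\tau$.

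\begin{thm}[The self-tuning feedback in the stochastic model]
\label{thrule}
This trap-based strategy satisfies $\mathbb P(\bN(\Ts)>0)\le\delta$ for every $K$. For every $\tau$, it satisfies \eqref{time} and releases $O(K)$ sterile males w.h.p. If $\sigma$ is below a threshold depending only on $\kappa$, it releases w.h.p.\ at most $(1+C\sigma)UK$ sterile males, where $C$ depends only on $\kappa$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thrule}]
The first assertion is Theorem \ref{thstop}. For the others we use Lemma \ref{lefluct} with $\zeta=K^{-1/3}$, and all statements hold w.h.p.

\step1 Let $t_K=\tau\lceil C_0\ln\ln K\rceil$ and fix $\eps\in(0,1/4]$. On $[0,t_K]$ we have $M\ge M^*e^{-\mu_Mt_K}=K^{-o(1)}$, so the smoothed path is an $\eps$-trajectory. As long as $S=\bS/K$ is bounded, the three counts of a period are $K^{1-o(1)}$. The gain update is then not skipped, and the indices are $\eps$-accurate by \eqref{base}. In turn, Proposition \ref{prrob}, applied to the gains $G_n/K$, bounds the next stock. By induction, its conclusions hold on $[0,t_K]$, with the constants corresponding to $\eps=1/4$. For large $C_0$, Lemma \ref{leend} applies and gives \eqref{time}.

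\step2 Between $t_K$ and $\Ts$ we have $\bN\le K/\ln^3K$ and $\bb\le C\bF/\ln K$. In a period where at least $X^{3/4}$ females are caught, the emergence count is at most $\int\bb+K^{2/3}$, which is negligible compared to the female count. So the gain is never raised again. The adult indices are $O(1/\ln^3K)$, so $S_n^\star\le H$. With Step 1, for any fixed $J$, the releases from time $J\tau$ to $\Ts$ total at most $CKe^{-\lambda J\tau}+o(K)$. For $J=1$ this is $O(K)$.

\step3 For small $\sigma$ we have $\gamma X/K\to\gamma x_0<M^*$. For fixed $J$, the level $H=o(K)$ plays no role before $J\tau$, so Theorem \ref{thcost} applies on that interval. The releases before $J\tau$ total $K\big(S(J\tau^-)+\mu_S\int_0^{J\tau}S\big)$, and
\[
S(J\tau^-)\le C\sum_{n<J}e^{-\lambda n\tau-\sigma(J-n)},
\]
which tends to $0$ as $J\to\infty$. We conclude by taking $J$ large, $\alpha$ close to $1$ and $\eps$ small, and by doubling the constant of Theorem \ref{thcost}.
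\end{proof}

\section{Elimination at the least cost and in the least time}
\label{seopt}

We now remove both the factor $U/L$ and the restriction to frequent releases. The only additional assumption is that $h$ is analytic, as it is in \cite{BCDV} and for the Beverton--Holt law. Its form need not be known.

\begin{thm}[Optimal elimination from trap counts]
\label{thopt}
For any $\tau,\eta>0$ and $\delta\in(0,1)$, there is a trap-based strategy, with releases at multiples of $\tau$, which has the following properties for all parameters satisfying \eqref{prior} and all $h$ analytic on $[0,1]$.
\begin{itemize}
\item For every $K$, $\Ts$ is almost surely finite and $\mathbb P(\bN(\Ts)>0)\le\delta$.
\item W.h.p., at most $(V_\tau+\eta)K$ sterile males are released.
\item W.h.p., $\Ts\le(\ln K)/\mu_F+C\ln\ln K$.
\end{itemize}
\end{thm}

By Theorem \ref{thlow}, neither leading term can be improved, even with full information. The strategy makes one small pilot release and retains the models that fit the response, in the usual manner of minimum-distance estimation. It then follows the cheapest plan that works for all of them.

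\begin{proof}[Proof of Theorem \ref{thopt}]
\step1 \emph{Observable form of the model.} With $m=M/M^*$, $f=F/F^*$, $y=b/b^*$ and $s=S/x_0$, system \eqref{lin}--\eqref{birth} reads
\begin{equation}
\label{norm}
\dot m=\mu_M(y-m),\quad \dot f=\mu_F(y-f),\quad y=\frac{R(N)fm}{m+\Gamma s},\quad N=\frac{m+\kappa f}{1+\kappa},
\end{equation}
where $R=h/(2\mu_F)$ and $\Gamma=\gamma\theta_M\tau$. By \eqref{base}, $s$ is asymptotically the stock measured in units of the observed number $X$. The unknown is $\vartheta=(\mu_M,\mu_F,\Gamma,R)$.

Let $\Theta_j$ be the set of such quadruples with $1/j\le\mu_F\le\mu_M\le\mu_S$ and $1/j\le\Gamma\le j$, where $R$ is nonincreasing on $[0,1]$, $R(1)=1$, and $R$ extends holomorphically, with modulus at most $j$, to the open $1/j$-neighborhood of $[0,1]$ in $\mathbb C$. To define solutions, put $R(n)=1/n$ for real $n>1$. This is immaterial, since $N\le1$ by the proof of Lemma \ref{lereach}(a). The sets $\Theta_j$ increase, and they are compact in $\mathbb R^3\times C^1([0,1])$ by Montel's theorem. Let $j_0$ be the least $j$ such that the true $\vartheta$ lies in $\Theta_j$.

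\step2 \emph{Identification.} Release $u_1X$ insects at time $\tau$, where $u_1=\eta/\sigma$. For a model $\vartheta'$, let $\mathcal O(\vartheta')$ be the curve $t\mapsto\tau^{-1}\int_\tau^t(m,f,y)$ on $[\tau,2\tau]$, computed from \eqref{norm} with this release.

The map $\mathcal O$ is continuous on each $\Theta_j$, and it is injective on their union. Indeed, $y(\tau^+)=1/(1+\Gamma u_1)<1$ determines $\Gamma$. Next, $\dot m(\tau^+)$ and $\dot f(\tau^+)$ determine $\mu_M$ and $\mu_F$. As $\dot N(\tau^+)<0$, \eqref{norm} then determines $R$ on an interval, hence on $[0,1]$ by analyticity.

Let $\mathcal O_K(t)$ be the counts over $(\tau,t]$ divided by the baseline counts. By Lemma \ref{lefluct} and Gronwall's lemma, $\|\mathcal O_K-\mathcal O(\vartheta)\|_\infty=O(K^{-1/3})$ w.h.p. Define
\[
\mathcal A=\big\{\vartheta'\in\Theta_j:\ \|\mathcal O(\vartheta')-\mathcal O_K\|_\infty\le X^{-1/4}\big\},
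\]
for the least $j$ that makes this set nonempty. For $j<j_0$, the compact set $\mathcal O(\Theta_j)$ does not contain $\mathcal O(\vartheta)$. So w.h.p.\ $j=j_0$ and $\vartheta\in\mathcal A$. Since $\mathcal O$ is a homeomorphism from $\Theta_{j_0}$ onto its image, $\mathcal A$ is w.h.p.\ contained in any given neighborhood of $\vartheta$.

\step3 \emph{Safe plans.} A \emph{plan} consists of releases $u_n$ at the dates $n\tau$, in the units of $s$, of the following form. The first is $u_1$. For some $J\ge2$, the numbers $u_2,\dots,u_J$ are nonnegative rationals, and $u_{J+i}=u_Je^{-\mu_0i\tau/2}$ for $i\ge0$. The plan is \emph{safe} for a model if the solution of \eqref{norm} satisfies
\begin{equation}
\label{safe}
N(J\tau)<\frac\nu4,\qquad\text{where}\quad \nu=\frac{e^{-\sigma}\,\Gamma u_J}{2(1+\kappa)R(0)}.
\end{equation}
For the true model, $x_0u_J=e^\sigma\rho\nu/(\gamma\mu_F)$ is the release that appears in Lemma \ref{letail}. For a fixed plan, safety is an open condition on the model.

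There is a plan $u^\circ$, safe for $\vartheta$, with $x_0\sum u_n^\circ<V_\tau+\eta$. To see this, note that the pilot costs $x_0u_1<\eta/2$. If the pilot alone gives $\liminf N=0$, it suffices to add a small geometric tail at a suitable date. Otherwise the population returns to $E^*$, by Lemma \ref{lereach}. Take an eliminating schedule from $E^*$ of cost less than $V_\tau+\eta/4$. Cut it when $N$ is so small that a tail satisfying \eqref{safe} costs less than $\eta/8$. Start it long after the pilot, and approximate its terms by rationals. By continuous dependence, \eqref{safe} is preserved.

\step4 \emph{The strategy.} Let $J_X=\sqrt{\ln\ln(X+2)}$. At time $2\tau$, consider the finitely many plans in which $J$, and the numerators and denominators of $u_2,\dots,u_J$, are at most $J_X$. Among those that are safe for every model in $\mathcal A$, choose the cheapest, and release $u_nX$ at each date $n\tau$. If $\mathcal A$ is undefined or no such plan exists, take $J=2$ and $u_n=0$ for $n\ge2$. From time $J\tau$ on, add $H$ to each release and apply the stopping rule. Theorem \ref{thstop} gives the first assertion.

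By Step 2, w.h.p.\ the plan $u^\circ$ is eligible and $\vartheta\in\mathcal A$. The chosen plan is then safe for $\vartheta$, and $\sum u_n\le\sum u_n^\circ$. In particular $c/J_X\le\nu\le C$.

\step5 \emph{Execution.} On any time interval $[0,O(\ln\ln K)]$, the smoothed path is w.h.p.\ an $\eps$-trajectory with $\eps=K^{-1/3+o(1)}$. Replacing $X/K$ by $x_0$ in the releases changes \eqref{birth} by a factor $1+O(K^{-1/3})$. On the region $M^*e^{-\mu_MJ\tau}\le M\le F\le2$, the vector field has Lipschitz constant $e^{O(J)}$, uniformly in $S$. By Gronwall's lemma, the smoothed path at time $J\tau$ differs from the solution of \eqref{norm} by at most
\[
K^{-1/3+o(1)}\exp\big(e^{O(J_X)}\big)=K^{-1/3+o(1)}.
\]
It therefore satisfies $N(J\tau)\le\nu/2$. Since $X/K\ge x_0/2$, Lemma \ref{letail} applies with $\nu/2$. It gives $\bN(t_K)\le K/\ln^4K$ for some deterministic $t_K=O(\ln\ln K)$, and Lemma \ref{leend} gives the third assertion. The total released is at most
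\[
X\sum u_n^\circ+O(H\ln K)=\Big(x_0\sum u_n^\circ+o(1)\Big)K,
\]
which proves the second.
\end{proof}

\section{Numerical illustrations}
\label{senum}

We evaluate the formulas above for the \textit{Aedes} parameters of \cite{BCDV}: $\rho=4.55$, $\mu_F=0.03$, $\mu_M=\mu_S=0.04$ per day, $\gamma=1$ and $\beta=1/2800$. Then $\mathcal N_F\approx75.83$ and $K\approx12{,}120$ per hectare. We may take $n_*=1/\ln\mathcal N_F$, which gives $Q\approx2.173$ and $\chi\approx1.076$. Here $h_\chi(z)=\min\{h(z),\chi h(\chi z)\}$. With
\[
\Psi(R)=\int_1^R\frac{v(u)}u\,du=v(R)-1-2\ln\frac{1+v(R)}2,
\]
we find
\[
KL=\frac{\mu_S}{2\gamma\bar\mu\beta}\Big[\Psi(R_0)-\Big(1-\frac1\chi\Big)\Psi\big(R_0\,\chi^{-1/(\chi-1)}\big)\Big],\qquad R_0=\frac\rho{2\bar\mu}=65.
\]
Table \ref{tab} compares the two bounds with published simulations. The latter end when $0.1$ female per hectare is left. By Step 2 of the proof of Theorem \ref{thLU}, this lowers the bound $KL$ by fewer than $30$ insects.

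\begin{table}[h]
\centering
\begin{tabular}{|l|r|c|}
\hline
 & Sterile males per hectare & Ratio to $KL$\\ \hline
Lower bound $KL$ & $\approx385{,}600$ & 1\\
Upper bound $KU$ & $\approx406{,}900$ & 1.055\\
Continuous-time program of \cite{BCDV2} & $421{,}640$ & 1.09\\
Cheapest mixed strategy of \cite{BCDV} & $427{,}701$ & 1.11\\
Cheapest closed-loop strategy of \cite{BCDV} & $794{,}807$ & 2.06\\
Cheapest open-loop strategy of \cite{BCDV} & $924{,}627$ & 2.40\\ \hline
\end{tabular}
\caption{Bounds of Theorem \ref{thLU}, and strategies computed with known parameters.}
\label{tab}
\end{table}

Elimination thus requires between $31$ and $34$ sterile males per wild adult. No schedule can save more than $10\%$ over the cheapest mixed strategy of \cite{BCDV}.

For the stopping rule, take $\theta_0=10^{-3}$ and $\mu_0=0.029$ per day, $\rho_0=4.55$ and $\delta=0.01$. The required stock is $2{,}275$ sterile males, and the first test lasts $W_1\approx323$ days. The bound $e^{-\theta_0t}$, which uses the traps but not the sterile males, falls below $\delta$ only after about $4{,}600$ days.

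\section{Conclusion}
\label{seconc}

In the model studied here, trap counts suffice to reach elimination with asymptotically the least number of sterile males, in asymptotically the least time, and to stop with a prescribed risk. The least number is governed by the area under the fecundity curve. With frequent releases, it is approached within the explicit factor $U/L$ by halving the number of emergences per female.

The two strategies have different roles. Theorem \ref{thopt} settles what is possible. It extrapolates an analytic function from a small pilot release, it gives no rate of convergence, and it is not meant as a field protocol. The feedback \eqref{rule} involves no extrapolation and tolerates errors. We have not optimized the constants of Theorem \ref{thcost}, which therefore gives no numerical guarantee for weekly releases.

The results concern a closed, well-mixed population with an even primary sex ratio and fully sterile males. Whether the same optimality holds with an aquatic stage, with seasonal fecundity or with migration remains open.

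\begin{thebibliography}{99}

\bibitem{Agbo} {\sc K.~Agbo Bidi}, {\em Feedback stabilization and observer design for sterile insect technique model}, arXiv:2402.01221 (2024).

\bibitem{AAC} {\sc K.~Agbo Bidi, L.~Almeida, and J.-M.~Coron}, {\em Global stabilization of a Sterile Insect Technique model by feedback laws}, J. Optim. Theory Appl., 204 (2025).

\bibitem{ACHL} {\sc K.~Agbo Bidi, J.-M.~Coron, A.~Hayat, and N.~Lichtl\'e}, {\em Reinforcement learning in control theory: a new approach to mathematical problem solving}, arXiv:2310.13072 (2023).

\bibitem{ADPV} {\sc L.~Almeida, M.~Duprez, Y.~Privat, and N.~Vauchelet}, {\em Optimal control strategies for the sterile mosquitoes technique}, J. Differential Equations, 311 (2022), pp.~229--266.

\bibitem{BH} {\sc H.~J.~Barclay and J.~W.~Hargrove}, {\em Probability models to facilitate a declaration of pest-free status, with special reference to tsetse}, Bull. Entomol. Res., 95 (2005), pp.~1--11.

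\bibitem{Bliman} {\sc P.-A.~Bliman}, {\em Basic offspring number and robust feedback design for the biological control of vectors by sterile insect release technique}, arXiv:2410.23729 (2024).

\bibitem{BCDV} {\sc P.-A.~Bliman, D.~Cardona-Salgado, Y.~Dumont, and O.~Vasilieva}, {\em Implementation of control strategies for sterile insect techniques}, Math. Biosci., 314 (2019), pp.~43--60; arXiv:1812.01277.

\bibitem{BCDV2} {\sc P.-A.~Bliman, D.~Cardona-Salgado, Y.~Dumont, and O.~Vasilieva}, {\em Optimal control approach for implementation of sterile insect techniques}, arXiv:1911.00034 (2019).

\bibitem{GS} {\sc A.~Gumel and C.~A.~Safsten}, {\em Tipping the balance: Allee thresholds, saddle-node bifurcations, and optimal sterile-male release strategies for Anopheles mosquitoes}, arXiv:2606.17125 (2026).

\bibitem{JAF} {\sc C.~Join, L.~Almeida, and M.~Fliess}, {\em Sterile mosquito release via intelligent proportional controllers}, arXiv:2604.01355 (2026).

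\bibitem{Knipling} {\sc E.~F.~Knipling}, {\em Possibilities of insect control or eradication through the use of sexually sterile males}, J. Econ. Entomol., 48 (1955), pp.~459--462.

\bibitem{Kurtz} {\sc T.~G.~Kurtz}, {\em Solutions of ordinary differential equations as limits of pure jump Markov processes}, J. Appl. Probab., 7 (1970), pp.~49--58.

\bibitem{MC} {\sc A.~Meats and A.~D.~Clift}, {\em Zero catch criteria for declaring eradication of tephritid fruit flies: the probabilities}, Aust. J. Exp. Agric., 45 (2005), pp.~1335--1340.

\bibitem{Pagendam} {\sc D.~E.~Pagendam et al.}, {\em Modelling the Wolbachia incompatible insect technique: strategies for effective mosquito population elimination}, BMC Biology, 18 (2020).

\bibitem{SBD} {\sc M.~Strugarek, H.~Bossin, and Y.~Dumont}, {\em On the use of the sterile insect release technique to reduce or eliminate mosquito populations}, Appl. Math. Model., 68 (2019), pp.~443--470.

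\bibitem{vdG} {\sc S.~van de Geer}, {\em Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes}, Ann. Statist., 23 (1995), pp.~1779--1801.

\bibitem{WB} {\sc J.~C.~Willems and C.~I.~Byrnes}, {\em Global adaptive stabilization in the absence of information on the sign of the high frequency gain}, in Analysis and Optimization of Systems, Springer, 1984, pp.~49--57.

\end{thebibliography}

\appendix
\section*{Appendix: Proof of Lemma \ref{lefluct}}

We use Bernstein's inequality for martingales \cite{vdG}. If $\mathcal M$ starts from $0$, has jumps of size at most $1$, and has predictable quadratic variation at most $a$, then
\[
\mathbb P\big(\sup|\mathcal M|\ge x\big)\le2\exp\Big(-\frac{x^2}{2(a+x)}\Big).
\]
We may assume $\zeta\le1$. Stop the process when $\bN$ first exceeds $2K$. Before that time, all jump rates are at most $CK$, whatever the releases. Apply the inequality on each period to the compensated versions of $\bM$, $\bF$ and the three counts, with $x=\zeta K/C_1$ and $C_1\ge1$. Outside an event of probability at most $C(1+T_K)e^{-c\zeta^2K}$, which tends to $0$ in both cases of the lemma, none of these five martingales moves by more than $x$ from its value at the start of a period. This proves the assertion on the counts.

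If $\mathcal M$ is the compensated version of $\bM$, then
\[
\bM(t)-KM(t)=\big(\bM(0)-KM^*\big)e^{-\mu_Mt}+\int_0^te^{-\mu_M(t-s)}\,d\mathcal M(s).
\]
Integrating by parts on each period and summing a geometric series, we bound the right-hand side in absolute value by $1+Cx$, uniformly in $t$. The same holds for $\bF$. It remains to take $C_1$ large enough. \qed

\end{document}
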